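\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Rigid divisors on $\Mb_{g,n}$ with $n\leq g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many rigid extremal divisors in $\Mb_{g,n}$ for $g=6$, $n\geq5$ and for $7\leq g\leq 9$, $n\geq 7$, giving the first such families with $n\leq g$.
\end{abstract}

\maketitle

\section{Introduction}
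A prime divisor $D$ in the moduli space $\Mb_{g,n}$ of stable pointed complex curves is \emph{rigid} if $h^0(kD)=1$ for all $k\geq1$. Each rigid divisor spans an extremal ray of the effective cone and requires its own generator in the Cox ring. It is therefore a basic problem to decide when there are infinitely many of them.

Chen and Coskun \cite{CC} found infinitely many in $\Mb_{1,n}$ for $n\geq3$. Mullane \cite{Mu1} used strata of differentials to do the same for $g\geq2$ and $n\geq g+1$, and Braun \cite{Br} has recently treated $\Mb_{0,7}$. The constructions of \cite{CC,Mu1} use curves in the fibres of a map
\[
C^n\longrightarrow \operatorname{Pic}^d(C),\qquad (p_1,\dots,p_n)\longmapsto \textstyle\sum d_ip_i,
\]
and the general fibre has positive dimension only when $n\geq g+1$.

Less is known for $n\leq g$. Farkas and Verra \cite{FV1,FV2} found finitely many extremal divisors for $g-2\leq n\leq g$, and Chen \cite[Question 3.3]{Ch} asked for new extremal divisors, and in particular whether the cone is finitely generated for $n\leq g$. Mullane \cite{Mu2} then showed that the pseudoeffective cone is not polyhedral for $g,n\geq2$. His argument takes place in the dual cone of curves and does not produce rigid divisors. To our knowledge no $\Mb_{g,n}$ with $n\leq g$ was known to contain infinitely many. We show that this does happen.

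A general canonical curve of genus six lies on a unique quintic del Pezzo surface in $\PP^5$. The hyperplane spanned by five general points $p_1,\dots,p_5$ of the curve cuts this surface in a curve $E$ of genus one. For $m\geq1$ let $D_m\subset\Mb_{6,5}$ be the closure of the locus where
\begin{equation}\label{eq:Dm}
\OO_E\big((m-1)p_1+(m+1)p_2+mp_3+mp_4+mp_5\big)\cong\OO_E(m).
\end{equation}

\begin{thm}\label{thm:six}
The $D_m$ are distinct rigid prime divisors, and each spans an extremal ray of the pseudoeffective cone of $\Mb_{6,5}$.
\end{thm}

In higher genus we use the divisor $F=(g-5)p_1+2p_2+p_3+\dots+p_7$ of degree $g+2$. For a general pointed curve, $|F|$ is a net under which the seven marked points map to a line. This defines a rational map $\varphi:\Mb_{g,7}\dashrightarrow\Mb_{0,7}$.

\begin{thm}\label{thm:lift}
Let $7\leq g\leq9$. Every rigid prime divisor of $\Mb_{0,7}$ is dominated under $\varphi$ by a rigid prime divisor of $\Mb_{g,7}$.
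\end{thm}

By Braun's theorem \cite{Br}, $\Mb_{0,7}$ contains infinitely many rigid prime divisors. Pulling back under forgetful maps we obtain the following.

\begin{cor}\label{cor}
If $g=6$ and $n\geq5$, or $7\leq g\leq9$ and $n\geq7$, then $\Mb_{g,n}$ contains infinitely many rigid prime divisors. They span distinct extremal rays of the effective cone.
\end{cor}

After recalling some tools in \S\ref{sec:pre}, we prove Theorem~\ref{thm:six} in \S\ref{sec:six} by covering $D_m$ with test curves that meet it negatively. The equation \eqref{eq:Dm} is modelled on those of \cite{CC}. It is also one of Coble's classical discriminant conditions on nine points of the plane \cite{DO}.

The difficulty in Theorem~\ref{thm:lift} is that pullback under a rational map need not preserve rigidity. We overcome it by realising $\varphi$ as the limit of a $\CC^*$-action on a moduli space of curves with arbitrary reduced singularities. This type of action goes back to Pinkham \cite{Pi}, and Polishchuk \cite{Po2} applied it to the Weierstrass divisor. To use it we need to know that curves with singularities other than nodes occur in codimension at least two. We carry out this count in \S\ref{sec:count} and finish the proof in \S\ref{sec:lift}.

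\section{Preliminaries}\label{sec:pre}

\subsection{Divisor theory on $\Mb_{g,n}$}\label{sec:div}
A prime divisor $D$ is rigid exactly when every rational function with poles only along $D$ is constant. Numerical and $\QQ$-linear equivalence agree on $\Mb_{g,n}$. Hence a rigid divisor is the only effective divisor in its numerical class, and distinct rigid prime divisors span distinct extremal rays of the effective cone. Forgetful maps are proper with connected fibres, so every component of the pullback of a rigid divisor is rigid. This reduces Corollary~\ref{cor} to the two theorems and \cite{Br}.

We will use the following criterion \cite[Lemma 4.1]{CC}. Suppose that through the general point of a prime divisor $D$ there is an irreducible complete curve $\Gamma$ with $\Gamma\cdot D<0$. Then $D$ is rigid and extremal in the pseudoeffective cone.

\subsection{Curves of genus six}\label{sec:dP}
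Let $S\subset\PP^5$ be the smooth quintic del Pezzo surface and $H=-K_S$ its hyperplane class. The group $\Aut(S)$ is finite and $H^0(T_S)=H^1(T_S)=0$. A nodal curve $C$ in $|2H|\cong\PP^{15}$ has $\omega_C=\OO_C(H)$, so it is stable of genus six. The induced map
\[
|2H|/\Aut(S)\dashrightarrow\Mb_6
\]
is birational \cite{SB}. Jensen \cite{Je} used this model to study $\Mb_{6,1}$.

The map from the nodal locus of $|2H|$ to the stack $\Mb_6$ is \'etale. Indeed, $T_S\cong\Omega_S(H)$, so
\[
H^1(T_S(-2H))=H^1(\Omega_S\otimes K_S)=H^1(T_S)^\vee=0.
\]
Thus $H^0(T_S|_C)=0$, and the differential is an injective map between spaces of dimension $15$.

\subsection{Curves with a nonspecial divisor}\label{sec:Pol}
Fix positive integers $b_1,\dots,b_n$ with sum $g$. Let $U$ be the moduli stack of data $(C,p_i,v_i)$, where $C$ is a reduced connected projective curve of arithmetic genus $g$, the $p_i$ are distinct smooth points, and $v_i$ is a nonzero tangent vector at $p_i$. We require that every component of $C$ contains a marked point and that
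\[
H^1\big(C,\OO_C(\textstyle\sum b_ip_i)\big)=0.
\]

Polishchuk \cite{Po1} proved that $U$ is an affine scheme of finite type, with the following coordinates. The data determine formal parameters $t_i$ at $p_i$ with $v_i(t_i)=1$, and rescaling the $v_i$ rescales the $t_i$. For $m>b_i$ there is a function $f_{i,m}$, regular away from the marked points, with
\[
f_{i,m}=t_i^{-m}+O(t_i^{-b_i})\ \text{ at }p_i,\qquad f_{i,m}=O(t_j^{-b_j})\ \text{ at }p_j\text{ for }j\neq i.
\]
It is unique once we set its constant term at $p_1$ equal to zero. The ring $\OO(U)$ is generated by the Laurent coefficients of the $f_{i,m}$ at the marked points.

The nodal locus of $U$ is a $(\CC^*)^n$-torsor over an open substack of the stack of prestable curves. It is therefore smooth of dimension $3g-3+2n$, and its stabilisation map to $\Mb_{g,n}$ is flat \cite[Proposition 3]{Be}.

\section{Test curves in genus six}\label{sec:six}

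\subsection{The divisors $D_m$}
Let $\Lambda\subset|H|$ be the open set of irreducible curves with at most nodes. Let $\mathcal E\to\Lambda$ be the smooth locus of the universal curve and $J\to\Lambda$ the relative $\operatorname{Pic}^0$, with zero section $O$. Then $\mathcal E$ is a $J$-torsor. On the fifth fibre power $\mathcal E^5$ over $\Lambda$ define maps to $J$ by
\[
\epsilon=H|_E-\sum_{i=1}^5p_i,\qquad \sigma_m=p_1-p_2+m\epsilon.
\]
Let $Y\subset\mathcal E^5$ be the open set where $\epsilon\neq0$, and let $Z_m=\sigma_m^*O\subset Y$. This is the locus \eqref{eq:Dm}. The map
\begin{equation}\label{eq:coord}
(p_2,p_3,p_4,\epsilon,\sigma_m):\mathcal E^5\longrightarrow\mathcal E^3\times_\Lambda J\times_\Lambda J
\end{equation}
is an isomorphism, so $Z_m$ is a smooth irreducible divisor. The $Z_m$ are distinct because $\sigma_k=(k-m)\epsilon$ on $Z_m$. For $m\geq1$ the five points are distinct at the general point of $Z_m$.

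A point of $Y$ determines a subscheme $\Sigma=\sum p_i\subset E\subset S$ of length five. It imposes independent conditions on $|2H|$, because $H^1(S,H)=0$ and $H^1(E,2H-\Sigma)=0$. The curves $C\in|2H|$ containing $\Sigma$ therefore form a $\PP^{10}$-bundle $\pi:P\to Y$. Let $P^\circ\subset P$ be the open set where $C$ is nodal and is smooth at each $p_i$.

\begin{lem}\label{lem:good}
The set $P^\circ$ meets every fibre of $\pi$. If the $p_i$ are distinct, its complement in the fibre has codimension at least two.
\end{lem}

\begin{proof}
The union of $E$ with a general hyperplane section lies in $P^\circ$, which proves the first claim.

For the second, blow up the $p_i$, with exceptional curves $e_i$. The strict transform $E=H-\sum e_i$ is an irreducible anticanonical curve with $E^2=0$, so it is nef. We claim that $H+E=2H-\sum e_i$ is very ample. It is the adjoint of the nef class $L=H+2E$, and $L^2=25$. If the claim fails, Reider's theorem \cite{Re} gives an effective divisor $G$ with
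\[
(L\cdot G,\,G^2)\in\{(0,-1),\ (0,-2),\ (1,0),\ (1,-1),\ (2,0)\}.
\]
If $H\cdot G=0$, then $L\cdot G\leq2$ forces $G=e_i$, and $(2,-1)$ is not on the list. Otherwise $H\cdot G\in\{1,2\}$ and $E\cdot G=0$. Then $G^2$ is even by adjunction, so $G^2=0$. The Hodge index theorem gives $G\equiv(G\cdot e_1)E$, so $5$ divides $H\cdot G$. This is a contradiction.

A general pencil in a very ample system is a Lefschetz pencil, so the non-nodal members have codimension at least two. The members containing a given $e_i$ have codimension two, as $e_i$ is embedded as a line. Every other member maps isomorphically to a nodal curve in $S$ that is smooth at the $p_i$.
\end{proof}

Let $\mathcal C^5$ be the fifth fibre power of the smooth locus of the universal curve over $\Mb_6$, and let $\rho:P^\circ\to\mathcal C^5$ be the natural map. Let $D_m'$ be the closure of $\rho(P^\circ\cap\pi^{-1}Z_m)$.

\begin{lem}\label{lem:pull}
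The locus $D_m'$ is a prime divisor, and $\rho^*D_m'=\pi^*Z_m$ on $P^\circ$.
\end{lem}

\begin{proof}
Let $Q$ be the base change of $\mathcal C^5$ to the nodal locus of $|2H|$. The map $P^\circ\to Q$ is injective. Indeed, $(C,p_1,\dots,p_5)$ determines $\Sigma$ as a divisor on $C$, and $E$ is the only hyperplane section containing $\Sigma$ because $h^0(E,\epsilon)=0$. Both varieties are smooth and irreducible of dimension $20$, so $P^\circ$ is an open subset of $Q$.

By \S\ref{sec:dP} the map $Q\to\mathcal C^5$ is \'etale. So $D_m'$ is a prime divisor with reduced pullback. The map from $Q/\Aut(S)$ to the coarse space of $\mathcal C^5$ is quasi-finite and birational, hence an open immersion by Zariski's main theorem. Since $\pi^{-1}Z_m$ is invariant under $\Aut(S)$, the preimage of $D_m'$ has no other component.
\end{proof}

The divisor $D_m\subset\Mb_{6,5}$ is the strict transform of $D_m'$. By Lemma~\ref{lem:pull} the $D_m$ are prime and distinct.

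\subsection{Test curve $B_m$}
Take a general pencil in $|H|$, with base points $q_1,\dots,q_5$. Each member has at most one node. A reducible nodal anticanonical curve has at least two nodes, by adjunction, so the pencil lies in $\Lambda$. The $q_i$ are disjoint sections of $\mathcal E$ over the pencil, and $\xi=q_1-q_2$ is a nowhere zero section of $J$. Using the action of $J$, put
\[
(p_1,p_2,p_3,p_4,p_5)=(q_2-m\xi,\ q_2,\ q_3,\ q_4,\ q_5+m\xi).
\]
Since $\sum q_i\sim H|_E$, we have $\epsilon=\xi$ and $\sigma_m=0$. We obtain a complete curve $B_m\subset Z_m$. By \eqref{eq:coord} these curves cover a dense subset of $Z_m$.

The bundle $\OO_Y(Z_m)|_{B_m}$ is the normal bundle of $O$ over the pencil. Translation identifies it with the normal bundle of the section $q_1$, which is an exceptional curve on the blowup of $S$ at the base points. Hence
\[
B_m\cdot Z_m=-1.
\]

\begin{proof}[Proof of Theorem~\ref{thm:six}]
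Choose a general point of $\pi^{-1}Z_m$ and a curve $B_m$ through its image. By Lemma~\ref{lem:good}, the complement of $P^\circ$ in the projective variety $\pi^{-1}B_m$ has codimension at least two. A general complete intersection curve $\Gamma\subset\pi^{-1}B_m$ through the chosen point therefore lies in $P^\circ$, and it dominates $B_m$. Lemma~\ref{lem:pull} gives
\[
\Gamma\cdot\rho^*D_m'=-\deg(\Gamma\to B_m)<0.
\]

Separating the marked points where they collide lifts $\Gamma$ to a curve in $\Mb_{6,5}$ through a general point of $D_m$. Near this curve, the pullback of $D'_m$ is $D_m$ plus an effective sum of boundary divisors. None of those contains the curve, so $\Gamma\cdot D_m<0$. The criterion in \S\ref{sec:div} completes the proof.
\end{proof}

\section{Counting singular curves}\label{sec:count}
Fix a smooth projective curve $\widetilde C$, possibly disconnected. Reduced curves $C$ with normalisation $\widetilde C$ and total delta invariant $\delta$ correspond to subalgebras $\OO_C\subset\OO_{\widetilde C}$ of colength $\delta$. These have a parameter space of finite type, as in Ishii \cite{Is}. By a \emph{family} we mean an irreducible locally closed subset of it.

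\begin{prop}\label{prop:count}
Let $1\leq\delta\leq15$. A family of such curves, all of whose points have multiplicity at most $11$, has dimension at most $3\delta-1$. If its general member is not nodal, it has dimension at most $3\delta-2$.
\end{prop}

The proof is by induction on $\delta$ and occupies this section. We pass freely to dense open subsets and finite covers of the family.

\subsection{Blowing up}
Choose a singular point of the general member $C$, and choose one that is not a node if possible. Let $(\OO,\mm)$ be its local ring and $r$ its multiplicity. Let $C'\to C$ be the blowup at this point, with delta invariant $\delta'$. Blowing up does not increase multiplicities, so the inductive hypothesis applies to $C'$.

For general $z\in\mm$, the semilocal ring of $C'$ above the point is $\OO'=\OO[\mm/z]$. The ideal $I=\mm\OO'=z\OO'$ has colength $r$. Putting $\kappa=\dim I/\mm$, we have
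\[
\delta=\delta'+r-1+\kappa.
\]
The curve $C$ is determined by $C'$, $I$ and the subspace $\mm\subset I$. Let $N$ be the number of parameters for $\mm$ when $C'$ and $I$ are fixed.

The Hilbert scheme of $C'$ is smooth of dimension $r$ at a Cartier divisor of degree $r$, and a general nearby divisor avoids the singular points. So $I$ depends on at most $r$ parameters, and on at most $r-1$ if its support contains a singular point. We distinguish two cases.
\begin{enumerate}
\item[(a)] The ring $\OO'$ is regular. Then $(C',I)$ depends on at most $3\delta'+r$ parameters, and $r+\kappa\leq16$.
\item[(b)] The ring $\OO'$ is not regular. Then $\delta'\geq1$, so $(C',I)$ depends on at most $3\delta'+r-2$ parameters, and $r+\kappa\leq15$.
\end{enumerate}

Let $R=\OO'/I$. Division by $z^k$ identifies $I^k/I^{k+1}$ with $R$. Let $V_k\subset R$ be the image of $\mm\cap I^k$, and let $c_k$ be its codimension. The space $V_1$ contains $1$ and generates the algebra $R$, and $V_1V_k\subset V_{k+1}$. If $V_1V_k=V_k$, then $V_k$ is an ideal containing $1$. Hence $V_1V_k\supsetneq V_k$ unless $V_k=R$, and for some $\ell\geq0$,
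\[
c_1>c_2>\dots>c_\ell>c_{\ell+1}=0,\qquad \kappa=\sum c_k,\qquad I^{\ell+1}\subset\mm.
\]
Write $h=\dim V_1=r-c_1\geq2$.

If $r=2$, then $\kappa=N=0$. In case (b) the family has dimension at most $3\delta-3$. In case (a) the point is a node or an ordinary cusp. A node gives the bound $3\delta-1$. For a cusp, $I$ depends on only one parameter and the bound is $3\delta-2$.

From now on $3\leq r\leq11$. To obtain the bound $3\delta-2$ it suffices to prove
\begin{equation}\label{eq:goal}
N\leq3\kappa+2r-5\ \text{ in case (a)},\qquad N\leq3\kappa+2r-3\ \text{ in case (b)}.
\end{equation}
If $\ell\leq1$, then $\mm$ is determined by $V_1$. So $N\leq hc_1$, and
\[
N-3\kappa\leq c_1(r-3-c_1)\leq (r-3)^2/4\leq2r-5.
\]
We may therefore assume $\ell\geq2$.

\subsection{The tangent space}
Fix $C'$ and $I$, and take a general point of an irreducible family of subspaces $\mm$. A tangent vector is a linear map $\theta:\mm\to I/\mm$. Since the subspaces are closed under multiplication,
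\[
\theta(ab)=a\theta(b)+b\theta(a).
\]
Since the $c_k$ are constant, $\theta$ carries $\mm\cap I^k$ into the image of $I^k$. This image has dimension $\gamma_k=\sum_{j\geq k}c_j$. In particular $\theta$ induces maps $\theta_k:V_k\to R/V_k$.

The derivation $\theta$ is determined by its values on lifts of a basis of $V_1$ and of bases of $V_k/V_1V_{k-1}$ for $2\leq k\leq\ell$. The latter quotient has dimension at most $c_{k-1}-c_k-1$. For $k=2$ its dimension is $c_1-c_2-1-e$, where $e\geq0$ is defined by
\[
\dim V_1^2=h+1+e.
\]
Let $\sigma$ be the codimension in $\operatorname{Hom}(V_1,R/V_1)$ of the space of maps $\theta_1$ that arise from tangent vectors. As $\gamma_2\geq1$, we obtain
\begin{equation}\label{eq:N}
N\leq h\kappa+T-(\sigma+e),\qquad\text{where}\quad T=\sum_{k=2}^{\ell}(c_{k-1}-c_k-1)\gamma_k.
\end{equation}

\begin{lem}\label{lem:sigma}
We have $\sigma+e\geq h-2$. In case (a) we have $\sigma+e\geq2(h-2)$.
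\end{lem}

\begin{proof}
Choose a nonzero linear form $\lambda$ on $R$ vanishing on $V_2$. Consider the ideal
\[
\mathfrak a=\{a\in R\mid\lambda(aR)=0\},
\]
and put $K=V_1\cap\mathfrak a$ and $u=\dim V_1/K$. If $u\leq1$, then $R/\mathfrak a=\CC$, since $V_1$ generates $R$. This contradicts $\lambda(1)=0$ and $\lambda\neq0$. So $2\leq u\leq h$.

To $\eta\in\operatorname{Hom}(V_1,R/V_1)$ associate the symmetric form
\[
\beta_\eta(a,b)=\lambda\big(a\,\eta(b)+b\,\eta(a)\big)
\]
on $V_1$. The pairing $V_1/K\times R/V_1\to\CC$ induced by $\lambda$ is nondegenerate on the left. Hence the $\beta_\eta$ are exactly the symmetric forms vanishing on $K\times K$, and these form a space of dimension $uh-\binom u2$.

On the other hand $\beta_{\theta_1}(a,b)=\lambda(\theta_2(ab))$, so $\beta_{\theta_1}$ is induced by a linear form on $V_1^2$. It follows that
\[
\sigma+e\geq uh-\binom u2-h-1.
\]
The right side equals $h-2$ for $u=2$, and is at least $2h-4$ for $3\leq u\leq h$.

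It remains to treat $u=2$ in case (a). The form $\lambda(ab)$ is nondegenerate on $R/\mathfrak a$, and the two-dimensional image of $V_1$ is isotropic. Hence $s=\dim R/\mathfrak a\geq4$. As $\OO'$ is regular, $R$ has only finitely many ideals. So we may take $\mathfrak a$ to be fixed, with $V_1\to R/\mathfrak a$ of rank two, on a dense open subset of the family. Tangent vectors then satisfy
\[
\theta_1(K)\subset(\mathfrak a+V_1)/V_1.
\]
This imposes $(h-2)(s-2)\geq2(h-2)$ conditions.
\end{proof}

\subsection{The remaining inequalities}
By \eqref{eq:N}, Lemma~\ref{lem:sigma} and $r=h+c_1$, the bounds \eqref{eq:goal} follow from
\begin{align}
(h-3)(\kappa-4)+T&\leq2c_1+3 &&\text{when } h+c_1+\kappa\leq16,\label{eq:a}\\
(h-3)(\kappa-3)+T&\leq2c_1+4 &&\text{when } h+c_1+\kappa\leq15.\label{eq:b}
\end{align}
In both cases $h+c_1\leq11$, $c_1\geq2$ and $\kappa\geq3$.

Suppose first that $h\geq4$. Then $c_1+\kappa\leq12$, which leaves eleven sequences $(c_k)$. The table gives the largest value of each left side. A dash means that no $h\geq4$ is allowed.
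\[
\begin{array}{l|cc|cc}
(c_k)&\kappa&T&\eqref{eq:a}&\eqref{eq:b}\\ \hline
(2,1)&3&0&-1&0\\
(3,1)&4&1&1&6\\
(3,2)&5&0&5&8\\
(3,2,1)&6&0&8&9\\
(4,1)&5&2&6&8\\
(4,2)&6&2&8&8\\
(4,3)&7&0&6&4\\
(4,2,1)&7&3&9&7\\
(4,3,1)&8&1&5&\text{--}\\
(5,1)&6&3&7&6\\
(5,2)&7&4&7&\text{--}
\end{array}
\]
Both inequalities hold in every row.

If $h\leq3$, then $c_1+\kappa\leq14$. The sequences not already listed are
\[
(4,3,2),\ (4,3,2,1),\ (5,3),\ (5,4),\ (5,2,1),\ (5,3,1),\ (6,1),\ (6,2),
\]
with $T=0,0,3,0,6,5,4,6$ respectively. For all nineteen sequences, both left sides are at most $T+1\leq7\leq2c_1+3$. This proves Proposition~\ref{prop:count}. \qed

\section{Divisors in genus seven, eight and nine}\label{sec:lift}
Let $7\leq g\leq9$ and $(a_1,\dots,a_7)=(g-5,2,1,1,1,1,1)$, so that $F=\sum a_ip_i$. If $1,x,y$ is a basis of $H^0(C,F)$, then $\varphi$ is given by the seven points $[x(p_i):y(p_i)]\in\PP^1$. Here $x$ and $y$ are evaluated as sections of $\OO_C(F)$.

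\subsection{A section of $\varphi$}

\begin{lem}\label{lem:section}
There is a morphism $s:\Mb_{0,7}\to\Mb_{g,7}$ such that $\varphi$ is a smooth morphism near the image of $s$, and $\varphi\circ s$ is the identity.
\end{lem}

\begin{proof}
Fix a general $(C,q)\in\MM_{g,1}$ and work near $(C,q,\dots,q)$ in the seventh fibre power of the universal curve. The spaces $H^0(F)$ form a bundle of rank three there. Choose a frame $1,x,y$ such that, at the central point, $x$ and $y$ have poles at $q$ of orders $g+2$ and $g+1$. As sections of $\OO(F)$, the first does not vanish at $q$ and the second vanishes simply. So $y/x$ is a coordinate on a disc containing all the marked points, and it depends holomorphically on the parameters.

Now pull back to a neighbourhood of the boundary locus $\{(C,q)\}\times\Mb_{0,8}$ in $\Mb_{g,7}$. Use $y/x$ to glue this disc, together with its rational tails and marked points, into $\PP^1$. Stabilising the resulting family of genus zero curves extends $\varphi$ to the neighbourhood.

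On $\{(C,q)\}\times\Mb_{0,8}$ this extension is the forgetful map to $\Mb_{0,7}$. Let $s$ be one of its tautological sections. Since $C$ has no automorphisms, $\Mb_{g,7}$ is a smooth variety along $s$. A morphism of smooth varieties is smooth along any section.
\end{proof}

For a prime divisor $Z\subset\Mb_{0,7}$, let $D_Z$ be the closure of the unique component of $\varphi^{-1}(Z)$ that contains $s(Z)$. It is a prime divisor dominating $Z$.

Lemma~\ref{lem:section} also shows that $\CC(\Mb_{0,7})$ is algebraically closed in $\CC(\Mb_{g,7})$. Indeed, the local ring at the generic point of the section is normal, so it contains the relative algebraic closure, and its residue field is $\CC(\Mb_{0,7})$.

\subsection{The torus action}
Let $U$ be the affine scheme of \S\ref{sec:Pol} for the divisor $\sum b_ip_i=F-p_1-p_2$. Let $M\subset U$ be the reduced closure of the locus of smooth curves. It is irreducible of dimension $3g+11$ and contains the nodal locus.

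On every curve in $U$, the functions $1$, $x=f_{1,a_1}$ and $y=f_{2,a_2}$ form a basis of $H^0(F)$. The coefficients of $t_j^{-a_j}$ in $x$ and $y$ form a matrix
\[
\begin{pmatrix}1&0&\alpha_{13}&\cdots&\alpha_{17}\\ 0&1&\alpha_{23}&\cdots&\alpha_{27}\end{pmatrix}.
\]
This defines a map $\alpha:M\to\mathbb A^{10}$, equivariant for the torus $(\CC^*)^7$ that rescales the $v_i$. Let $A\subset\mathbb A^{10}$ be the open set where the columns are pairwise independent. The columns define a map $\tau:A\to\MM_{0,7}$ whose fibres are the torus orbits. The composite $\tau\circ\alpha$ is the rational map induced by $\varphi$, and in particular $\alpha$ is dominant.

Choose a positive integer $w$ divisible by all the $a_i$, and let $\CC^*$ act through the torus with weights $w/a_i$. The coefficient of $t_j^{-k}$ in $f_{i,m}$ then has weight
\[
w\Big(\frac m{a_i}-\frac k{a_j}\Big),\qquad\text{where } m\geq b_i+1\geq a_i\text{ and } k\leq b_j\leq a_j.
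\]
This weight is nonnegative. It is zero only when $i\leq2$, $m=a_i$, $j\geq3$ and $k=a_j$, that is, for the entries $\alpha_{ij}$. Hence $\OO(M)$ is graded in nonnegative degrees, and its degree zero part is $\CC[\alpha_{ij}]$.

\begin{lem}\label{lem:codim}
The non-nodal curves have codimension at least two in $\alpha^{-1}(A)$.
\end{lem}

\begin{proof}
Let $C$ be a curve in $\alpha^{-1}(A)$. It has at most seven components, so
\[
\delta=g-1+\chi(\OO_{\widetilde C})\leq g+6\leq15.
\]
A general linear combination of $x$ and $y$ has a pole of order exactly $a_i$ at each $p_i$. Every component contains a marked point, so this function defines a finite map $C\to\PP^1$ of degree $g+2$. Thus every point of $C$ has multiplicity at most $g+2\leq11$.

Stratify the non-nodal locus so that the normalisations form a smooth family over each stratum. The stack of data $(\widetilde C,p_i,v_i)$ has dimension
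\[
-3\chi(\OO_{\widetilde C})+14=3g+11-3\delta.
\]
By Proposition~\ref{prop:count}, the fibres of the map from a stratum to this stack have dimension at most $3\delta-2$. So each stratum has dimension at most $3g+9$.
\end{proof}

\subsection{Rigidity of $D_Z$}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $Z$ be rigid, and let $f$ be a rational function on $\Mb_{g,7}$ with poles only along $D_Z$. Choose a nonzero polynomial $\Pi\in\CC[\alpha_{ij}]$ vanishing on $\mathbb A^{10}\setminus A$ and on $\tau^{-1}(Z)$. Let $M_\Pi\subset M$ be the affine open set where $\Pi\neq0$.

The stabilisation map on the nodal locus of $M_\Pi$ is flat, so any component of the preimage of $D_Z$ would dominate $D_Z$. Such a component would be mapped into $Z$ by $\tau\circ\alpha$, which the choice of $\Pi$ excludes. Hence $f$ pulls back to a regular function on the nodal locus of $M_\Pi$. By Lemma~\ref{lem:codim} it extends to the normalisation of $M_\Pi$, so it is integral over $\OO(M_\Pi)$.

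The function $f$ is invariant under the torus. Taking the degree zero part of an equation of integral dependence shows that $f$ is integral over $\CC[\alpha_{ij},\Pi^{-1}]$. Its minimal polynomial over $\CC(\alpha_{ij})$ has torus invariant coefficients, so these lie in $\CC(\Mb_{0,7})$. That field is algebraically closed in $\CC(\Mb_{g,7})$. Therefore $f=\varphi^*f_0$ for a rational function $f_0$ on $\Mb_{0,7}$.

If $f_0$ has a pole along a prime divisor $Z'$, then $f$ has a pole along $D_{Z'}$, so $Z'=Z$. Since $Z$ is rigid, $f_0$ is constant. Hence $D_Z$ is rigid.
\end{proof}

\section{The remaining cases}
For $7\leq g\leq9$ we have proved extremality in the effective cone only, and we make no claim about its closure.

The restriction $g\leq9$ comes from Proposition~\ref{prop:count}, which fails in multiplicity $12$. To see this, take a reduced divisor of degree $12$ on a smooth curve, with ideal $I$, and let $\mm$ be the preimage of a general subspace of codimension four in $I/I^2$. These singularities have $\delta=15$ and depend on $12+32=3\delta-1$ parameters.

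We do not know whether $\Mb_{g,n}$ can contain infinitely many rigid divisors when $n\leq g$ and either $g\leq5$ or $g\geq10$. The first case with two marked points is $\Mb_{2,2}$.

\begin{thebibliography}{99}

\bibitem{Be} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem{Br} L. Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem{Ch} D. Chen, \emph{An extremal effective survey about extremal effective cycles in moduli spaces of curves}, arXiv:1711.00538.

\bibitem{CC} D. Chen and I. Coskun, \emph{Extremal effective divisors on $\Mb_{1,n}$}, Math. Ann. 359 (2014).

\bibitem{DO} I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem{FV1} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013).

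\bibitem{FV2} G. Farkas and A. Verra, \emph{The universal theta divisor over the moduli space of curves}, J. Math. Pures Appl. 100 (2013).

\bibitem{Is} S. Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra 67 (1980).

\bibitem{Je} D. Jensen, \emph{Rational fibrations of $\overline M_{5,1}$ and $\overline M_{6,1}$}, J. Pure Appl. Algebra 216 (2012).

\bibitem{Mu1} S. Mullane, \emph{On the effective cone of $\Mb_{g,n}$}, Adv. Math. 320 (2017).

\bibitem{Mu2} S. Mullane, \emph{Non-polyhedral effective cones from the moduli space of curves}, arXiv:2001.08204.

\bibitem{Pi} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Po1} A. Polishchuk, \emph{Moduli of curves, Gr\"obner bases, and the Krichever map}, Adv. Math. 305 (2017).

\bibitem{Po2} A. Polishchuk, \emph{Contracting the Weierstrass locus to a point}, in String-Math 2016, Proc. Sympos. Pure Math. 98 (2018).

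\bibitem{Re} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem{SB} N. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. 70 (1989).

\end{thebibliography}

\end{document}
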